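\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Gp}{\mathcal{G}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\mult}{\mathrm{mult}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rm}[Thm]{Remark}

\begin{document}
\title{Affine structures on Lie groupoids via multiplicative triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang, Liu and Sheng proved that the affine tensors on a Lie groupoid are the arrows of a $2$-vector space whose objects are the multiplicative tensors, that the Schouten bracket makes it a graded strict Lie $2$-algebra in the case of multivector fields, and that composition makes it a strict monoidal category in the case of $(1,1)$-tensors. We give a short proof of all these statements. The graph of the multiplication of the $2$-vector space turns out to be the solution space of the equation $F''(xy)=F(x)+F'(y)$. This equation is a coisotropy or tangency condition on one fixed submanifold, so brackets and compositions preserve it.
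\end{abstract}

\tableofcontents

\section{Introduction}

A tensor on a Lie groupoid $\Gp$ can be compatible with the triangles $(g,h,gh)$ of $\Gp$, or only with its parallelograms $(g,h,l,hg^{-1}l)$. It is called multiplicative in the first case and affine in the second. See \cite{ILX,MX,Xu} for multiplicative multivector fields, \cite{BD} for multiplicative tensors and \cite{KS} for a survey. For affine Poisson structures, see Weinstein \cite{W90} and Lu \cite{Lu}.

The main result of Lang, Liu and Sheng \cite{LLS} relates the two notions, and it has three parts. First, affine $k$-vector fields, $k$-forms and $(p,q)$-tensors form $2$-vector spaces over the multiplicative ones. Second, for multivector fields the Schouten bracket defines a graded strict Lie $2$-algebra. Third, for $(1,1)$-tensors the composition defines a strict monoidal category. In the arXiv version of April 2019, whose numbering we follow, the first part is Theorems 3.7, 4.4 and 5.8, the second is Theorem 3.10 and the third is Theorem 5.11. The journal version adds the analogue of the second part for the Fr\"olicher--Nijenhuis bracket. The Lie $2$-algebra of vector fields had appeared in \cite{BL,OW}, and that of multivector fields, as a crossed module, in \cite{BCLX}.

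The aim of this paper is a simpler proof of these results, for an arbitrary Lie groupoid. The proof of the second part in \cite{LLS} describes affine multivector fields by local bisections, following \cite{Xu}. It then applies the theorem of \cite{MX} that their brackets with invariant vector fields are invariant, quotes their closure under the bracket, and expands both sides of the interchange law. The third part takes a separate computation. The construction in \cite{BCLX} also starts from the invariance of such brackets, which it quotes from \cite{ILX}.

We replace these steps by one observation. Following Bursztyn and Drummond \cite{BD}, regard tensors as functions on a groupoid $\bG$ built from $T\Gp$ and $T^*\Gp$. Then the single equation
\[F''(xy)=F(x)+F'(y)\]
says exactly that $F$ and $F'$ are affine, that they are composable in the $2$-vector space, and that their product is $F''$. Hence an operation which preserves its solutions is a functor. Now let $\Lambda\subset\Gp^3$ be the graph of the groupoid multiplication. For multivector fields, the equation says that $\Lambda$ is coisotropic, and the Schouten bracket preserves coisotropy. For $(1,1)$-tensors, it says that an endomorphism of $T\Gp^3$ preserves $T\Lambda$, and such endomorphisms are closed under composition.

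On the real line, the equation above is Pexider's equation \cite{P}. The closest earlier argument is that of Iglesias Ponte, Laurent-Gengoux and Xu \cite[Propositions 2.5, 2.7 and 2.9]{ILX}. Building on Weinstein's coisotropic calculus \cite{W88}, they use the case $F=F'=F''$ to show that multiplicative multivector fields are closed under the Schouten bracket. What we add is that, with three different entries, the same argument gives the whole categorical structure. We take definitions from \cite{LLS}, but no results.

Section 2 fixes the notation. In Section 3, we solve the equation, construct the $2$-vector spaces and derive the criterion for functoriality. Section 4 applies the criterion to multivector fields, and Section 5 applies it to $(1,1)$-tensors and other vector-valued forms.

\section{Preliminary}

\subsection{Strict Lie $2$-algebras and strict monoidal categories}

A {\bf $2$-vector space} \cite{BC} is a category $V_1\rightrightarrows V_0$ in which $V_0,V_1$ are vector spaces and all structure maps are linear. We write $*$ for its multiplication of arrows.

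A {\bf graded strict Lie $2$-algebra} is a graded $2$-vector space $V$ with a bilinear functor $V\times V\to V$ which is a graded Lie bracket on objects and on arrows. A {\bf strict monoidal category} \cite{ML} is a category $\mathcal{C}$ with a functor $\mathcal{C}\times\mathcal{C}\to\mathcal{C}$ and a unit object, such that the associative and unit laws hold as equalities on objects and on arrows.

\subsection{Tangent and cotangent Lie groupoids}

Let $\Gp\rightrightarrows M$ be a Lie groupoid with Lie algebroid $A=\ker(ds)|_M$. In every groupoid, $s$ and $t$ denote the source and target, $xy$ is defined when $s(x)=t(y)$, and \emph{objects are identified with unit arrows}. For $u\in\Gamma(A)$, put $\overrightarrow{u}(g)=dR_g(u_{t(g)})$ and $\overleftarrow{u}(g)=-dL_g(d\,\mathrm{inv}(u_{s(g)}))$.

Differentiating the structure maps gives the tangent groupoid $T\Gp\rightrightarrows TM$. The cotangent groupoid $T^*\Gp\rightrightarrows A^*$ has the conormal bundle of $M$ as its space of units, and it is defined by $\langle s(\xi),u\rangle=\langle\xi,\overleftarrow{u}\rangle$, $\langle t(\xi),u\rangle=\langle\xi,\overrightarrow{u}\rangle$ and
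\begin{equation}\label{pairing}
\langle\xi\eta,XY\rangle=\langle\xi,X\rangle+\langle\eta,Y\rangle .
\end{equation}
The structure maps of both groupoids are fiberwise linear and cover those of $\Gp$. See \cite[Chapter 11]{Mac}.

A {\bf $(p,q)$-tensor} is a section $F$ of $\wedge^pT\Gp\otimes\wedge^qT^*\Gp$, and $T^{p,q}(\Gp)$ denotes the space of these. As in \cite{BD}, we view $F$ as a function on the Whitney sum
\[\bG=(\oplus^qT\Gp)\oplus(\oplus^pT^*\Gp)\rightrightarrows(\oplus^qTM)\oplus(\oplus^pA^*),\]
which is a groupoid under the componentwise operations. For $p=q=0$, we have $\bG=\Gp$. The functions $F\circ t$ and $F\circ s$ are again $(p,q)$-tensors, and we set
\[F_r=F-F\circ t,\qquad F_l=F-F\circ s.\]
This agrees with the notation of \cite{LLS}. Indeed, the restriction of $F$ to the units of $\bG$ is the component $f\in\Gamma(\wedge^pA\otimes\wedge^qT^*M)$ of $F|_M$. So $F\circ t$ is the right translate $\overrightarrow{f}$, obtained by replacing each factor $u\in\Gamma(A)$ by $\overrightarrow{u}$ and each form $\beta$ by $t^*\beta$. Likewise $F\circ s=\overleftarrow{f}$ is obtained from $\overleftarrow{u}$ and $s^*\beta$.

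\section{Affine tensors on a Lie groupoid}

\subsection{Multiplicative triples}

\begin{Def}{\rm(\cite{BD,LLS})}\label{def tensor}
A $(p,q)$-tensor $F$ is {\bf multiplicative} if $F(xy)=F(x)+F(y)$ for all composable $x,y\in\bG$. It is {\bf affine} if, for all such $x,y$,
\[F(xy)=F(x)+F(y)-F(s(x)).\]
\end{Def}

These tensors form vector spaces $T^{p,q}_\mult(\Gp)$ and $T^{p,q}_\aff(\Gp)$. Since $s(x)=t(y)$, the affine condition can be written in either of the two forms
\begin{equation}\label{affine}
F(xy)=F(x)+F_r(y),\qquad\qquad F(xy)=F_l(x)+F(y).
\end{equation}

\begin{Def}
Three $(p,q)$-tensors form a {\bf multiplicative triple} $(F,F',F'')$ if
\begin{equation}\label{triple}
F''(xy)=F(x)+F'(y)\qquad\text{for all composable }x,y\in\bG.
\end{equation}
\end{Def}

Thus $F$ is multiplicative if and only if $(F,F,F)$ is a multiplicative triple. By \eqref{affine}, an affine tensor $F$ gives the multiplicative triples $(F,F_r,F)$ and $(F_l,F,F)$. The next lemma finds all multiplicative triples.

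\begin{Lem}\label{key}
A triple $(F,F',F'')$ is multiplicative if and only if
\[F\text{ and }F'\text{ are affine},\qquad F_r=F'_l,\qquad F''=F+F'\circ s.\]
\end{Lem}
\begin{proof}
The last two conditions together are equivalent to
\begin{equation}\label{units}
F''=F+F'\circ s=F\circ t+F'.
\end{equation}
These equalities also follow from \eqref{triple}, by taking $y$ or $x$ to be a unit. So we may assume \eqref{units}.

Insert the first expression for $F''$ into \eqref{triple}. As $s(xy)=s(y)$ and $F'_l=F_r$, the equation becomes $F(xy)=F(x)+F_r(y)$. Insert the second expression instead. As $t(xy)=t(x)$, it becomes $F'(xy)=F'_l(x)+F'(y)$. By \eqref{affine}, equation \eqref{triple} is therefore equivalent to $F$ being affine, and also to $F'$ being affine.
\end{proof}

\begin{Ex}
For functions on the group $\mathbb{R}$, the multiplicative triples are $(L+a,\,L+b,\,L+a+b)$, with $L$ linear and $a,b$ constant. This is the classical solution of Pexider's equation.
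\end{Ex}

\subsection{The $2$-vector space of affine tensors}

\begin{Thm}\label{2vect}
There is a $2$-vector space
\[T^{p,q}_\aff(\Gp)\rightrightarrows T^{p,q}_\mult(\Gp)\]
in which $F$ has source $F_r$ and target $F_l$, the identity-assigning map is the inclusion, and
\[F*F'=F+F'\circ s=F+\overleftarrow{f'}\qquad\text{whenever }F_r=F'_l.\]
The triples $(F,F',F*F')$ are exactly the multiplicative triples.
\end{Thm}
\begin{proof}
A multiplicative tensor $F$ vanishes on units, so it is affine and $F_r=F_l=F$. For affine $F$, subtract $F(t(x))$ from the first equation of \eqref{affine} and $F(s(y))$ from the second. This shows that $F_r$ and $F_l$ are multiplicative. Thus the source and target are linear projections of $T^{p,q}_\aff(\Gp)$ onto $T^{p,q}_\mult(\Gp)$.

If $F_r=F'_l$, then $F*F'=F+F'-F_r$. This expression is linear in $(F,F')$ and defines an affine tensor with source $F'_r$ and target $F_l$. It gives $F*F_r=F=F_l*F$, and both bracketings of $F*F'*F''$ equal $F+F'+F''-F_r-F'_r$. The last assertion is Lemma \ref{key}.
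\end{proof}

\begin{Rm}
In \cite{LLS}, a $k$-form $\Theta$ is called affine if $m^*\Theta=\mathrm{pr}_1^*\Theta+\mathrm{pr}_2^*\Theta-\mathrm{pr}_1^*s^*\theta$ on the space of composable pairs, where $m$ is the multiplication and $\theta$ is the pullback of $\Theta$ to $M$. It is called multiplicative if this holds without the last term. Evaluated on tangent vectors, these are the conditions of Definition \ref{def tensor} for $(p,q)=(0,k)$. So Theorem \ref{2vect} includes the case of forms, with $\Theta*\Theta'=\Theta+s^*\theta'$.
\end{Rm}

We say that an operation $\diamond:T^{p_1,q_1}(\Gp)\times T^{p_2,q_2}(\Gp)\to T^{p_3,q_3}(\Gp)$ {\bf preserves multiplicative triples} if $(F\diamond H,F'\diamond H',F''\diamond H'')$ is a multiplicative triple whenever $(F,F',F'')$ and $(H,H',H'')$ are.

\begin{Pro}\label{functor}
An operation which preserves multiplicative triples restricts to a bifunctor of the $2$-vector spaces in Theorem \ref{2vect}.
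\end{Pro}
\begin{proof}
Triples with three equal entries show that $\diamond$ preserves multiplicative tensors, that is, objects and identity arrows. Let $F$ and $H$ be affine. Then
\[(F\diamond H,\ F_r\diamond H_r,\ F\diamond H)\qquad\text{and}\qquad(F_l\diamond H_l,\ F\diamond H,\ F\diamond H)\]
are multiplicative triples. By Lemma \ref{key}, $F\diamond H$ is affine, with source $(F_r\diamond H_r)_l=F_r\diamond H_r$ and target $(F_l\diamond H_l)_r=F_l\diamond H_l$. Finally, apply $\diamond$ to $(F,F',F*F')$ and $(H,H',H*H')$. The same lemma gives
\[(F*F')\diamond(H*H')=(F\diamond H)*(F'\diamond H').\qedhere\]
\end{proof}

\section{Affine $k$-vector fields on a Lie groupoid}

A submanifold $C$ is {\bf coisotropic} for a $k$-vector field $P$ if $P$ vanishes on any $k$ covectors in a fiber of the conormal bundle $N^*C$. For $k=0$, this means $P|_C=0$. Consider the submanifolds of triangles and of parallelograms,
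\begin{align*}
\Lambda&=\{(g,h,gh);\ s(g)=t(h)\}\subset\Gp^3,\\
S&=\{(g,h,l,hg^{-1}l);\ s(g)=s(h),\ t(g)=t(l)\}\subset\Gp^4.
\end{align*}
For $\Pi\in\XX^k(\Gp)$, write $\overline{\Pi}=(-1)^{k+1}\Pi$.

\begin{Def}{\rm(\cite{ILX,LLS,W90})}\label{def vf}
A $k$-vector field $\Pi$ is {\bf multiplicative} if $\Lambda$ is coisotropic for $\Pi\oplus\Pi\oplus\overline{\Pi}$. It is {\bf affine} if $S$ is coisotropic for $\Pi\oplus\overline{\Pi}\oplus\overline{\Pi}\oplus\Pi$.
\end{Def}

Denote the corresponding spaces by $\XX^k_\mult(\Gp)$ and $\XX^k_\aff(\Gp)$. To compare this definition with Definition \ref{def tensor}, we compute the two conormal bundles. The first formula below is the usual description of the cotangent groupoid.

\begin{Lem}\label{conormal}
With $\xi,\eta,\zeta\in T^*\Gp$ ranging over all covectors for which the products are defined,
\[N^*\Lambda=\{(\xi,\eta,-\xi\eta)\},\qquad N^*S=\{(\xi,-\eta,-\zeta,\eta\xi^{-1}\zeta)\}.\]
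\end{Lem}
\begin{proof}
The tangent vectors to $\Lambda$ and $S$ are $(X,Y,XY)$ and $(X,Y,Z,YX^{-1}Z)$. By \eqref{pairing}, the pairing is a groupoid morphism $T^*\Gp\oplus T\Gp\to\mathbb{R}$, so the listed covectors are conormal. Let $n=\dim\Gp$ and $d=\dim M$. Since $A^*$ has rank $n-d$, the listed covectors at a given point form vector spaces of dimensions at least $2n-(n-d)=n+d$ and $3n-2(n-d)=n+2d$. These are the codimensions of $\Lambda$ and $S$, because $\dim\Lambda=2n-d$ and $\dim S=3n-2d$.
\end{proof}

\begin{Pro}\label{dictionary}
\begin{itemize}
\item[\rm(1)] A triple $(\Pi,\Pi',\Pi'')$ of $k$-vector fields is multiplicative if and only if $\Lambda$ is coisotropic for $\Pi\oplus\Pi'\oplus\overline{\Pi''}$.
\item[\rm(2)] We have $\XX^k_\mult(\Gp)=T^{k,0}_\mult(\Gp)$ and $\XX^k_\aff(\Gp)=T^{k,0}_\aff(\Gp)$.
\end{itemize}
\end{Pro}
\begin{proof}
Take $k$ covectors $(\xi_i,\eta_i,-\xi_i\eta_i)$ conormal to $\Lambda$ at one point, and put $x=(\xi_1,\dots,\xi_k)$ and $y=(\eta_1,\dots,\eta_k)$ in $\bG$. The value of $\Pi\oplus\Pi'\oplus\overline{\Pi''}$ on them is $\Pi(x)+\Pi'(y)-\Pi''(xy)$. This proves (1) and the first equality in (2).

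In the same way, $\Pi\in\XX^k_\aff(\Gp)$ if and only if
\[\Pi(yx^{-1}z)-\Pi(y)=\Pi(z)-\Pi(x)\]
whenever $yx^{-1}z$ is defined in $\bG$. When $x$ is a unit, this is the affine condition of Definition \ref{def tensor}. Conversely, if \eqref{affine} holds, then both sides equal $\Pi_r(x^{-1}z)$.
\end{proof}

The following fact involves no groupoid. We include its proof.

\begin{Lem}{\rm(\cite[Proposition 2.5]{ILX})}\label{coiso}
If a submanifold $C$ is coisotropic for a $k$-vector field $P$ and for an $l$-vector field $Q$, then it is coisotropic for their Schouten bracket $[P,Q]$.
\end{Lem}
\begin{proof}
Coisotropy for $P$ means that $P(df_1,\dots,df_k)$ vanishes on $C$ whenever the local functions $f_i$ do. The Schouten bracket $[P,Q](df_1,\dots,df_{k+l-1})$ is a signed sum of terms
\[P\big(d(Q(df_{i_1},\dots,df_{i_l})),df_{j_1},\dots,df_{j_{k-1}}\big)\]
and of similar terms with $P$ and $Q$ exchanged. If all $f_i$ vanish on $C$, then so does the inner function in each term, and hence so does the term.
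\end{proof}

\begin{Thm}\label{Lie2}
The source $\Pi_r=\Pi-\overrightarrow{\pi}$, the target $\Pi_l=\Pi-\overleftarrow{\pi}$ and the multiplication $\Pi*\Pi'=\Pi+\overleftarrow{\pi'}$, where $\pi=\mathrm{pr}_{\wedge^kA}\Pi|_M$, define a graded $2$-vector space
\[\oplus_k\XX^k_\aff(\Gp)\rightrightarrows\oplus_k\XX^k_\mult(\Gp).\]
With the Schouten bracket, and with $k$-vector fields in degree $k-1$, it is a graded strict Lie $2$-algebra.
\end{Thm}
\begin{proof}
The first assertion is Theorem \ref{2vect} together with Proposition \ref{dictionary}(2). The Schouten bracket is a graded Lie bracket, so by Proposition \ref{functor} it remains to see that it preserves multiplicative triples.

Multivector fields on different factors of a product commute. Moreover, $\Pi\mapsto\overline{\Pi}$ is the parity automorphism of the graded Lie algebra of multivector fields. Hence
\[\big[\Pi_1\oplus\Pi_1'\oplus\overline{\Pi_1''},\ \Pi_2\oplus\Pi_2'\oplus\overline{\Pi_2''}\big]=[\Pi_1,\Pi_2]\oplus[\Pi_1',\Pi_2']\oplus\overline{[\Pi_1'',\Pi_2'']}.\]
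The claim now follows from Proposition \ref{dictionary}(1) and Lemma \ref{coiso} with $C=\Lambda$.
\end{proof}

The facts about invariant multivector fields on which the earlier proofs rest are now consequences.

\begin{Cor}
Let $\Pi$ be an affine multivector field and $\sigma,\tau\in\Gamma(\wedge^\bullet A)$. Then $[\Pi,\overrightarrow{\sigma}]$ is right-invariant, $[\Pi,\overleftarrow{\tau}]$ is left-invariant, and $[\overrightarrow{\sigma},\overleftarrow{\tau}]=0$.
\end{Cor}
\begin{proof}
The triples $(\overrightarrow{\sigma},0,\overrightarrow{\sigma})$ and $(0,\overleftarrow{\tau},\overleftarrow{\tau})$ satisfy \eqref{triple}. So does their bracket $(0,0,[\overrightarrow{\sigma},\overleftarrow{\tau}])$, whose last entry must then vanish. By Lemma \ref{key}, $\overrightarrow{\sigma}$ is affine with source $0$. Conversely, $\Pi_r=0$ means $\Pi=\overrightarrow{\pi}$. Thus the right-invariant fields form the kernel of the source map, which is an ideal. Likewise, the left-invariant fields form the kernel of the target map.
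\end{proof}

\begin{Rm}
The restriction of the target map to the kernel of the source map is the crossed module $\sigma\mapsto\overrightarrow{\sigma}-\overleftarrow{\sigma}$ of \cite{BCLX}. The special triples $(\Pi_l,\Pi,\Pi)$ and $(\Pi,\Pi_r,\Pi)$ also have a precedent. For an affine Poisson structure on a Lie group, they express the known fact that the two associated Poisson groups act on it by Poisson actions; see \cite{Lu,W90}.
\end{Rm}

\section{Affine vector-valued forms on a Lie groupoid}

\subsection{The strict monoidal category of affine $(1,1)$-tensors}

A $(1,q)$-tensor is a vector-valued $q$-form. Three of them define a vector-valued $q$-form $K\oplus K'\oplus K''$ on $\Gp^3$, which acts factor by factor.

\begin{Lem}\label{tangent}
A triple $(K,K',K'')$ of $(1,q)$-tensors is multiplicative if and only if $K\oplus K'\oplus K''$ sends any $q$ vectors tangent to $\Lambda$ at a point to a vector tangent to $\Lambda$.
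\end{Lem}
\begin{proof}
Apply $K\oplus K'\oplus K''$ to tangent vectors $(X_i,Y_i,X_iY_i)$, $1\le i\le q$, and pair the result with a conormal vector $(\xi,\eta,-\xi\eta)$. We obtain $K(x)+K'(y)-K''(xy)$, where $x=(X_1,\dots,X_q,\xi)$ and $y=(Y_1,\dots,Y_q,\eta)$ form an arbitrary composable pair in $\bG$. By Lemma \ref{conormal}, a vector is tangent to $\Lambda$ exactly when all such pairings vanish.
\end{proof}

\begin{Thm}\label{monoidal}
The $2$-vector space $T^{1,1}_\aff(\Gp)\rightrightarrows T^{1,1}_\mult(\Gp)$ is a strict monoidal category. Its product is the composition of endomorphisms of $T\Gp$, and its unit is the identity $I$.
\end{Thm}
\begin{proof}
The endomorphisms of $T\Gp^3$ which preserve $T\Lambda$ include the identity and are closed under composition. By Lemma \ref{tangent}, $I$ is multiplicative and composition preserves multiplicative triples. By Proposition \ref{functor}, composition is a bifunctor. The associative and unit laws hold for all endomorphisms of $T\Gp$.
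\end{proof}

\subsection{The Fr\"olicher--Nijenhuis bracket}

We finish with the statement added in the journal version of \cite{LLS}. Given a smooth map $\varphi$, two vector-valued $q$-forms $K$ and $L$ are called $\varphi$-related if
\[d\varphi(K(X_1,\dots,X_q))=L(d\varphi(X_1),\dots,d\varphi(X_q)).\]
The Fr\"olicher--Nijenhuis bracket is a graded Lie bracket, and it is natural: if $K_i$ is $\varphi$-related to $L_i$ for $i=1,2$, then $[K_1,K_2]$ is $\varphi$-related to $[L_1,L_2]$ \cite[Section 8]{KMS}. That it preserves multiplicative forms was shown in \cite{BD13}. This is the case of three equal entries in the proof below.

\begin{Thm}
With the Fr\"olicher--Nijenhuis bracket, $\oplus_qT^{1,q}_\aff(\Gp)\rightrightarrows\oplus_qT^{1,q}_\mult(\Gp)$ is a graded strict Lie $2$-algebra.
\end{Thm}
\begin{proof}
The form $K\oplus K'\oplus K''$ is the only one related to $K$, $K'$ and $K''$ by the three projections $\Gp^3\to\Gp$. By naturality, brackets of such forms are computed entry by entry. By Lemma \ref{tangent}, the triple $(K,K',K'')$ is multiplicative if and only if some vector-valued form on $\Lambda$ is related to $K\oplus K'\oplus K''$ by the inclusion $\Lambda\hookrightarrow\Gp^3$. By naturality again, the bracket preserves multiplicative triples, and Proposition \ref{functor} applies.
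\end{proof}

\end{document}
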